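\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\el}{\langle}
\newcommand{\er}{\rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\sz}{\sigma^{(3)}}
\newcommand{\sx}{\sigma^{(1)}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\title[Spectral bound and dynamical exponent]
{Spectral bound and dynamical exponent $z=1$\\
in the quantum Ising model\\ with Yukawa couplings}
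\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spin-$\frac12$ transverse field Ising model on $\ZZ^d$ with
exponentially decaying (Yukawa) couplings of screening length at least one.
We prove that every eigenstate of momentum $k$ has excitation energy at
least $v|k|$. The constant $v>0$ is explicit and independent of the volume,
and the bound holds up to and beyond the quantum critical point. We deduce
that the dynamical exponent $z$ equals $1$ for all $d\geq2$: the spectral gap
is comparable to the inverse correlation length, and critical correlations
decay with the same exponent in space and in imaginary time. This includes
$d=2$, which lies below the upper critical dimension.
\end{abstract}

\maketitle

\section{Introduction}

As a quantum critical point is approached, the correlation length $\xi$
diverges and the spectral gap $\Delta$ closes. The \emph{dynamical exponent}
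$z$ is defined by the expected relation $\Delta\approx\xi^{-z}$. For
short-range Ising ferromagnets in a transverse field the accepted value is
$z=1$ in every dimension~\cite{sachdev}. This value underlies the principle
that a quantum model in $d$ dimensions behaves like a classical model in $d+1$
dimensions. The path integral does produce a classical model, but an
anisotropic one, and $z=1$ says that the new direction scales like the old
ones.

Half of this prediction is a general theorem. The Lieb--Robinson
bound~\cite{lr} implies that $\xi\leq C/\Delta$, and hence
$z\geq1$~\cite{hastings,hk,ns}. The other half does not follow from locality,
since for instance critical frustration-free models have
$z\geq2$~\cite{msw}. For the nearest-neighbour Ising chain it can be read off
from the exact solution~\cite{pfeuty}. For $d=2$ there is no exact solution,
and the critical point is expected to be in the class of the
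three-dimensional classical Ising model. The purpose of this article is to
prove that $z=1$ for a short-range spin-$\frac12$ model in this situation.

Let $N\geq2$ and let $\Lambda=(\ZZ/2N)^d$. Write $L$ for the Laplacian on
$\Lambda$, normalized so that its Fourier transform is
$\hat L(k)=\sum_{j=1}^d(1-\cos k_j)$. The \emph{Yukawa coupling} with screening
length $1/\kappa$ is the kernel of the operator
\[
J=\kappa^2(\kappa^2+2L)^{-1}.
\]
It is the law of a simple random walk stopped at a geometric time. Thus it is
positive, has sum $1$, and has an exponential moment uniformly in $\Lambda$.
It is one of the standard reflection positive
couplings~\cite[Section~3]{biskup}. We assume throughout that
\[
0<\kappa\leq1 .
\]
For $\kappa=1$ the exponential decay rate of $J$ along an axis is about
$0.96$ per site. The Hamiltonian, acting on
$\bigotimes_{x\in\Lambda}\CC^2$, is
\begin{equation}\label{ham}
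H_\Lambda=-\frac\lambda2\sum_{x,y\in\Lambda}J(x-y)\sz_x\sz_y
-\delta\sum_{x\in\Lambda}\sx_x-\nu\sum_{x\in\Lambda}\sz_x ,
\end{equation}
where $\sigma^{(j)}$ are the Pauli matrices, $\lambda,\delta>0$ and
$\nu\in\RR$. By the Perron--Frobenius theorem the ground state is unique, and
invariant under the symmetries of $\Lambda$.

For nearest-neighbour couplings, Bj\"ornberg~\cite{bjo} proved the infrared
bound
\begin{equation}\label{birb}
\hat c(k,l)\leq\frac{48}{2\lambda\hat L(k)+l^2/2\delta}
\end{equation}
on the Fourier transform of the space--time two-point function. He deduced
mean-field behaviour of the ground state susceptibility for $d\geq3$, with
logarithmic corrections for $d=3$. See~\cite{bg} for sharpness of the
transition, and~\cite{bjo2,ks} for later applications of~\eqref{birb}.
Momentum and frequency enter~\eqref{birb} with the same power, as $z=1$ would
suggest. However, for $d=2$ the bound is not expected to be of the correct
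order. It also controls only an average over the spectrum, and so leaves room
for slow excitations of small weight. Our main result,
Theorem~\ref{spec_thm}, bounds the spectrum itself. We begin with the
representation on which its proof is based.

\subsection{Space--time representation}\label{rep_ssec}

Fix a time step $\eps>0$ and an integer $M\geq1$, and let $t$ range over
$\{-M,\dots,M\}$. Put
\[
g=\lambda\eps\kappa^2,\qquad
Q=e^{\eps\delta\sx}=
\begin{pmatrix}\cosh\eps\delta&\sinh\eps\delta\\
\sinh\eps\delta&\cosh\eps\delta\end{pmatrix},
\]
with the rows and columns of $Q$ indexed by $\pm1$. A dot denotes the bilinear
scalar product.

\begin{definition}\label{mu_def}
The measure $\mu$ is the probability measure on spins
$\sigma_{x,t}\in\{\pm1\}$ and fields $\phi_{x,t}\in\RR$ with density
proportional to
\[
\exp\Big(-\frac1{2g}\sum_t\phi_t\cdot(\kappa^2+2L)\phi_t
+\sum_{x,t}(\phi_{x,t}+\eps\nu)\sigma_{x,t}\Big)
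\prod_{x}\prod_{t<M}Q(\sigma_{x,t},\sigma_{x,t+1}),
\]
where $\phi_t=(\phi_{x,t}:x\in\Lambda)$.
\end{definition}

This is the Hubbard--Stratonovich form of the Lie--Trotter approximation.
Given $\sigma$, the $\phi_t$ are independent Gaussian vectors with mean
$\lambda\eps J\sigma_t$ and covariance $\lambda\eps J$, so that
\begin{equation}\label{cond}
\mu(e^{\zeta\cdot\phi_t}\mid\sigma)
=e^{\lambda\eps\,\zeta\cdot J\zeta/2}\,e^{\lambda\eps\,\zeta\cdot J\sigma_t},
\qquad\zeta\in\CC^\Lambda .
\end{equation}
The marginal law of $\sigma$ is a ferromagnetic Ising measure. Its transfer
matrix in the time direction is
\[
e^{-\eps H_\eps}:=e^{\eps V/2}Q^{\otimes\Lambda}e^{\eps V/2},\qquad
V(\sigma)=\tfrac\lambda2\,\sigma\cdot J\sigma+\nu\sum_x\sigma_x ,
\]
and $H_\eps\to H_\Lambda$ as $\eps\to0$. Let $\Omega_\eps$ be the strictly
positive ground state of $H_\eps$, and $E_\eps$ its energy. For functions
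$A,B$ on $\{\pm1\}^\Lambda$ and $t\geq0$,
\begin{equation}\label{fk}
\lim_{M\to\infty}\mu\big(A(\sigma_t)B(\sigma_0)\big)
=\el\Omega_\eps,Ae^{-\eps t(H_\eps-E_\eps)}B\Omega_\eps\er ,
\end{equation}
and similarly for several times.

\subsection{Main results}

A vector has \emph{momentum} $k\in(-\pi,\pi]^d$ if translation by $x$
multiplies it by $e^{ik\cdot x}$ for all $x$. The \emph{excitation energy} of
an eigenvector is its eigenvalue minus the ground state energy. Let
\[
\alpha=\frac{5\kappa^2}{3(4+\kappa^2)}\leq\frac13,
\qquad v=\frac2\pi(\delta-\alpha\lambda).
\]

\begin{theorem}[Spectral bound]\label{spec_thm}
For all $d\geq1$ and $N\geq2$, every eigenvector of $H_\Lambda$ with momentum
$k$ has excitation energy
\[
E\geq v\|k\|_\infty .
\]
\end{theorem}

This is proved in Section~\ref{spec_sec}. Note that $v>0$ whenever
$\lambda<3\delta$. The bound applies to all eigenstates, whatever the number
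of quasi-particles, and has the form of Landau's criterion for a positive
critical velocity. The factor $2/\pi$ cannot be improved, since for
$\lambda=\nu=0$ a single flipped spin has $E=2\delta$ at $\|k\|_\infty=\pi$.

We next pass to infinite volume. A \emph{limit ground state}
$\el\cdot\er$ at $(\lambda,\nu)$ is a weak-$*$ limit of ground states
of~\eqref{ham} along a sequence with $N_n\to\infty$, $\lambda_n\to\lambda$ and
$\nu_n\to\nu$. We call it \emph{symmetric} if all $\nu_n=0$. Let $\Omega$ be its
GNS vector and $H\geq0$ its GNS Hamiltonian. The \emph{gap} $\Delta$ is the
infimum of the spectrum of $H$ on $\Omega^\perp$. The truncated Schwinger
function and the correlation length are given by
\[
c(x,t)=\el\Omega,\sz_xe^{-|t|H}\sz_0\Omega\er-\el\sz_0\er^2,\qquad
\frac1\xi=-\limsup_{r\to\infty}\frac{\log c(re_1,0)}{r}.
\]

\begin{theorem}\label{gap_thm}
There is $C=C(d,\kappa,\delta)$ such that every limit ground state with
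$\lambda\leq2.8\,\delta$ and $|\nu|\leq\delta$ satisfies
\[
C^{-1}(\xi^{-1}\wedge1)\leq\Delta\wedge1\leq C(\xi^{-1}\wedge1).
\]
\end{theorem}

The theorem covers in particular the states obtained by letting
$\nu\downarrow0$ after $N\to\infty$. The next result shows that its range
contains the critical point, and makes precise the statement that $z=1$.

\begin{theorem}\label{z_thm}
Let $d\geq2$. There is $\lc\in(0,\,2.6\,\delta]$ such that symmetric limit
ground states have $\Delta>0$ for $\lambda<\lc$, and $\Delta=0$ for
$\lc\leq\lambda\leq2.8\,\delta$. Moreover, there is $C=C(d,\kappa,\delta)$
with the following properties.
\begin{enumerate}
\item As $\lambda\uparrow\lc$ we have $\xi\to\infty$, and eventually
\[
C^{-1}\xi^{-1}\leq\Delta\leq C\xi^{-1}.
\]
\item Consider any weak-$*$ limit of these states as $\lambda\uparrow\lc$.
Both $c(re_1,0)$ and $c(0,r)$ lie between $r^{-d-o(1)}$ and $r^{1-d+o(1)}$ as
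$r\to\infty$. For all large integers $r$, and $R=\lceil Cr\log r\rceil$,
\[
c(0,R)\leq C\sqrt{\log r}\;c(re_1,0),\qquad c(Re_1,0)\leq C\,c(0,r).
\]
In particular, $\log c(re_1,0)/\log r$ and $\log c(0,r)/\log r$ have the same
upper limit and the same lower limit.
\end{enumerate}
\end{theorem}

Theorems~\ref{gap_thm} and~\ref{z_thm} are proved in Section~\ref{z_sec}.

\subsection{Discussion}

We know of no earlier proof that $z=1$ at an Ising quantum critical point in
two dimensions. The proof needs no information about the other exponents, and
gives none beyond the bounds stated. In particular it does not show that the
two decay exponents in Theorem~\ref{z_thm} exist, only that they agree if one
of them does.

Known methods for comparing directions in a critical lattice model rely on a
symmetry or on integrability. Diagonal reflections give the inequalities of
Messager and Miracle-Sol\'e~\cite{mms}, and Qiu~\cite{qiu} has recently used
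them to prove rotational invariance of the two-point function of the
isotropic three-dimensional Ising model. For planar anisotropic models and
quantum chains one has the star--triangle relation~\cite{dlm}. Neither tool is
available here, since no symmetry exchanges time with a space direction.

Instead we use a principle familiar from Euclidean field theory: when two axes
are exchanged, locality turns into the spectrum condition. We therefore take
the transfer operator $T$ in a \emph{space} direction, and prove a
Lieb--Robinson bound for the unitary group $T^{is}$ along the \emph{time} axis.
The usual proof does not apply, because $\log T$ is not given as a sum of
local terms. It is replaced by an exact integral equation for the evolved
field (Lemma~\ref{eom_lem}), in the spirit of the Yang--Feldman
equation~\cite{yf}, and by a commutator estimate for a single spin in an
operator-valued field (Lemma~\ref{chain_lem}). The constants in these two
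lemmas are good enough to reach the critical point.

The Yukawa couplings were suggested in~\cite{bjo} as a natural setting for
extensions of~\eqref{birb}. Our proof uses them in an essential way, through
the fact that $\phi$ has only nearest-neighbour interactions in space. The
number $1$ in the assumption $\kappa\leq1$ is not optimal, but the contraction
argument below fails at the critical point when $\kappa$ is large. Thus the
nearest-neighbour model, which arises as $\kappa\to\infty$, is \emph{not}
covered. We also do not prove Lorentz invariance of the scaling limit.

\section{The spectral bound}\label{spec_sec}

In this section we prove Theorem~\ref{spec_thm}. Constants here may depend on
$\Lambda$, $\eps$ and the other parameters, but never on $M$ or on the time
variables $s$ and $t$. Only decay \emph{rates} need to be uniform.

Write $x=(j,y)$ with $j\in\ZZ/2N$ and $y\in\Lambda'=(\ZZ/2N)^{d-1}$, and let
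$L'$ be the Laplacian of $\Lambda'$ (so $L'=0$ if $d=1$). The $j$th
\emph{layer} of the field is a vector $\phi^j\in\RR^I$, where
$I=\Lambda'\times\{-M,\dots,M\}$. Matrices indexed by $\Lambda'$ act on $\RR^I$
separately at each time.

A single spin in the field $X=(X_{-M},\dots,X_M)$ has partition function and
magnetization
\[
w(X)=\sum_{\sigma}\prod_te^{(X_t+\eps\nu)\sigma_t}
\prod_{t<M}Q(\sigma_t,\sigma_{t+1}),\qquad
m_t(X)=\frac{\partial\log w}{\partial X_t}\in[-1,1].
\]
For $\phi\in\RR^I$ put $m_{y,t}(\phi)=m_t(\phi_{y,\cdot})$ and
\[
U(\phi)=\frac1{2g}\phi\cdot(\kappa^2+2L')\phi-\sum_y\log w(\phi_{y,\cdot}).
\]
Under $\mu$ the layers have joint density proportional to
$\prod_je^{-U(\phi^j)-|\phi^j-\phi^{j+1}|^2/2g}$. On $L^2(\RR^I)$ define
\[
P=e^{g\nabla^2/4},\qquad S=e^{-U/2}P,\qquad T=S^*S=Pe^{-U}P .
\]
The kernel of $P^2$ is proportional to $e^{-|\phi-\phi'|^2/2g}$, so $T$ is a
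transfer operator for the layers. We write $\cS$ for the Schwartz space.

\begin{lemma}\label{svd_lem}
The operator $S$ is of trace class. There are real orthonormal bases $(u_n)$
and $(\tilde u_n)$ of $L^2(\RR^I)$, contained in $\cS$, and real numbers
$\cE_n$, such that $Su_n=e^{-\cE_n/2}\tilde u_n$ and
$S^*\tilde u_n=e^{-\cE_n/2}u_n$. The span of the $\tilde u_n$ is dense in
$\cS$.
\end{lemma}

\begin{proof}
All derivatives of $\log w$ of positive order are bounded, so $S$ has a real
Schwartz kernel. Hence $S$ is of trace class, and $S$ and $S^*$ map $\cS'$ into
$\cS$. Both are injective on $\cS'$, since $P$ and $e^{-U/2}$ are. The
singular value decomposition now gives the two bases. If $\ell\in\cS'$
annihilates every $\tilde u_n$, then $S^*\ell$ is orthogonal to every $u_n$, so
$\ell=0$. The last claim follows from the Hahn--Banach theorem.
\end{proof}

Let $\cV$ be the unitary operator with $\cV u_n=\tilde u_n$, so that
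$S=\cV T^{1/2}$. For $i\in I$ let $\Phi_i=\cV^*\phi_i\cV$, where $\phi_i$
denotes a multiplication operator. Then, for bounded $F$,
\begin{equation}\label{site}
S^*F(\phi)S=T^{1/2}F(\Phi)T^{1/2}.
\end{equation}
For an operator $X$ and $s\in\RR$ we write $X(s)=T^{-is}XT^{is}$. Let $\cD$ be
the span of the $u_n$. It is invariant under $T^{is}$, and by
Lemma~\ref{svd_lem} it is a core for every real linear combination of the
$\Phi_i(s)$ with $s$ fixed.

If $X$ is self-adjoint and $b$ is bounded, then $[X,b]$ denotes the form
$\el Xu,bu'\er-\el u,bXu'\er$. Its norm may be computed on any core of $X$. By
differentiating $e^{i\theta X}be^{i(1-\theta)X}$ in $\theta$ one finds that
\begin{equation}\label{duh}
\|[e^{iX},b]\|\leq\|[X,b]\| .
\end{equation}

\subsection{Locality of the spatial transfer operator}

Two lemmas carry the proof. The first expresses the evolved field as a linear
term plus a bounded term.

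\begin{lemma}\label{eom_lem}
There are bounded functions $\cG,\cG_1,\cG_2$ of $s\in\RR$, with values in the
matrices indexed by $\Lambda'$ and not depending on $M$, such that on $\cD$
\begin{equation}\label{eom}
\frac{\Phi(s)}{\cosh\pi s}=\cG_1(s)\phi+\cG_2(s)\nabla
+g\int_\RR\cG(s-s')\,\frac{m(\Phi(s'))}{\cosh\pi s'}\,ds' .
\end{equation}
Moreover,
\begin{equation}\label{gnorm}
\int_\RR\max_y\sum_{y'}|\cG(s;y,y')|\,ds\leq\alpha/\kappa^2 .
\end{equation}
\end{lemma}

The second says that the magnetization of a single spin is an operator
Lipschitz function of the field, with exponentially decaying memory. For
$0<\eta<2\delta$ let
\[
\chi_\eta=1+\frac{2e^{\eta\eps}}{1-e^{-(2\delta-\eta)\eps}} .
\]

\begin{lemma}\label{chain_lem}
Let $X_{-M},\dots,X_M$ be strongly commuting self-adjoint operators, and let
$b$ be bounded. Then
\[
\|[m_t(X),b]\|\leq\chi_\eta\max_re^{-\eta\eps|t-r|}\|[X_r,b]\| .
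\]
\end{lemma}

These lemmas are proved in Sections~\ref{eom_ssec} and~\ref{chain_ssec}. We
first use them to prove the theorem. We may assume that $v>0$. Fix
$0<\eta<\pi v$. As $\eps\to0$,
\[
\alpha\lambda\eps\chi_\eta\to\frac{2\alpha\lambda}{2\delta-\eta}<1,
\]
and we take $\eps$ so small that $\alpha\lambda\eps\chi_\eta<1$. For
$q,f,f'\in\RR^{\Lambda'}$ consider the unitary operators
\begin{equation}\label{ab}
a=\exp\big(iq\cdot\Phi_{\cdot,t}\big),\qquad
b=\exp\big(if\cdot\phi_{\cdot,0}+f'\cdot\nabla_{\cdot,0}\big),
\end{equation}
located at times $t$ and $0$ respectively.

\begin{proposition}\label{loc_prop}
There is a constant $C$, depending on $q,f,f'$, such that
\[
\|[a(s),b]\|\leq Ce^{\pi|s|-\eta\eps|t|}.
\]
\end{proposition}

\begin{proof}
Take the commutator of~\eqref{eom} with $b$, as a form on $\cD$. The
commutators of $b$ with $\phi_{y,t}$ and $\nabla_{y,t}$ vanish for $t\neq0$, and
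are multiples of $b$ for $t=0$. The last term in~\eqref{eom} is bounded
uniformly in $s$, since $|m|\leq1$. Hence
\[
n(t):=\sup_{s}\max_y\frac{\|[\Phi_{y,t}(s),b]\|}{\cosh\pi s}
\]
is finite. We apply Lemma~\ref{chain_lem} with $X_r=\Phi_{y',r}(s')$, and
use~\eqref{gnorm} and $g=\lambda\eps\kappa^2$. This gives
\[
n(t)\leq C\,\mathbf 1\{t=0\}
+\alpha\lambda\eps\chi_\eta\max_re^{-\eta\eps|t-r|}n(r).
\]
Therefore the finite number $n^*=\max_te^{\eta\eps|t|}n(t)$ satisfies
$n^*\leq C+\alpha\lambda\eps\chi_\eta n^*$, and so is bounded independently of
$M$. The claim follows from~\eqref{duh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spec_thm}]
Let $t\geq1$ and $q,f,f'\in\RR^\Lambda$. Let $a_j$ and $b_j$ be the
operators~\eqref{ab} formed from the $j$th layers $q^j,f^j,f'^j$. For
$n\in\ZZ/2N$ and $|\mathrm{Re}\,\zeta|\leq\frac12$ define
\[
F_n(\zeta)=\frac1{\tr\,T^{2N}}\,
\tr\prod_{j=1}^{2N}\big(T^{1/2-\zeta}a_jT^{1/2+\zeta}b_{j-n}\big).
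\]
Since $T^{1/2}$ is of trace class, $F_n$ is continuous on the closed strip and
analytic inside. By H\"older's inequality for Schatten norms, $|F_n|\leq1$.

We first identify $F_n(0)$. A Gaussian integration shows that the kernel of
$Pb_jP$ at $(\phi,\phi')$ equals that of $P^2$ multiplied by
\[
\exp\Big(\tfrac i2f^j\cdot(\phi_{\cdot,0}+\phi'_{\cdot,0})
+\tfrac1gf'^j\cdot(\phi'_{\cdot,0}-\phi_{\cdot,0})\Big)
\]
and by a nonzero constant. Define $h\in\CC^\Lambda$ by
$h^j=\frac i2(f^{j-1}+f^j)+\frac1g(f'^{j-1}-f'^j)$, and put
\[
A(\sigma)=e^{i\lambda\eps\,q\cdot J\sigma},\qquad
B(\sigma)=e^{\lambda\eps\,h\cdot J\sigma}.
\]
Let $B_n$ be the translate of $B$ by $ne_1$. By~\eqref{site} and~\eqref{cond},
\begin{equation}\label{F0}
F_n(0)=K\,\mu\big(A(\sigma_t)B_n(\sigma_0)\big),
\end{equation}
where $K\neq0$ does not depend on $n$, $t$ or $M$.

We next compare boundary values. By cyclicity of the trace,
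\begin{align*}
F_n(\tfrac12+is)&=\frac1{\tr\,T^{2N}}\,\tr\prod_j\big(b_{j-n-1}\,a_j(s)\,T\big),\\
F_{n+1}(-\tfrac12+is)&=\frac1{\tr\,T^{2N}}\,\tr\prod_j\big(a_j(s)\,b_{j-n-1}\,T\big).
\end{align*}
Exchanging the factors one at a time and using H\"older's inequality, we see
that these differ by at most $\sum_j\|[a_j(s),b_{j-n-1}]\|$. Fix
$k\in\frac\pi N\ZZ\cap(0,2\pi)$, and let $k_*=\min\{k,2\pi-k\}$ and
$F=\sum_ne^{ikn}F_n$. By Proposition~\ref{loc_prop}, the function
$D(s)=F(\frac12+is)-e^{-ik}F(-\frac12+is)$ satisfies
\[
|D(s)|\leq C\min\{1,e^{\pi|s|-\eta\eps t}\}
\leq Ce^{\theta(\pi|s|-\eta\eps t)},\qquad0\leq\theta\leq1 .
\]
Now integrate $F(\zeta)\,\pi e^{i(k-\pi)\zeta}/\sin\pi\zeta$ around the strip.
The only pole is at $0$, and $\sin\pi(\pm\frac12+is)=\pm\cosh\pi s$, so
\[
F(0)=\frac{e^{i(k-\pi)/2}}2\int_\RR\frac{e^{(\pi-k)s}}{\cosh\pi s}\,D(s)\,ds .
\]
The kernel is at most $2e^{-k_*|s|}$. Hence $|F(0)|\leq Ce^{-\theta\eta\eps t}$
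for every $\theta<k_*/\pi$. Letting $M\to\infty$ in~\eqref{F0} and
using~\eqref{fk}, we obtain
\begin{equation}\label{decay}
\big|\el\Omega_\eps,Ae^{-\eps t(H_\eps-E_\eps)}\Pi B\Omega_\eps\er\big|
\leq Ce^{-\theta\eta\eps t},\qquad t\geq1 .
\end{equation}
Here $\Pi$ projects onto the vectors whose first momentum component is $\pm k$,
the sign being fixed by the convention for translations.

The functions $B$ span all functions on $\{\pm1\}^\Lambda$. Indeed, for fixed
$\sigma$ the map $(f,f')\mapsto B(\sigma)$ is a homomorphism into
$\CC^\times$. If $\sigma$ and $\sigma'$ give the same homomorphism, then
$p=J(\sigma-\sigma')$ satisfies $p^j+p^{j+1}=0=p^j-p^{j+1}$ for all $j$, so
$\sigma=\sigma'$. Distinct homomorphisms are linearly independent, so no
nonzero linear functional annihilates every $B$. The same holds for the
functions $A$.

Since $\Omega_\eps>0$, it follows from~\eqref{decay} that every matrix element
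of $e^{-\eps t(H_\eps-E_\eps)}\Pi$ is $O(e^{-\theta\eta\eps t})$. Thus
$H_\eps-E_\eps\geq\eta k_*/\pi$ on the range of $\Pi$. Let $\eps\to0$ and then
$\eta\uparrow\pi v$. This gives $E\geq v|k_1|$, and the other coordinates follow
by symmetry.
\end{proof}

\subsection{Proof of Lemma~\ref{eom_lem}}\label{eom_ssec}

Fix $n,n'$ and put $\omega=\cE_n-\cE_{n'}$. Write
$\{X\}=\el u_n,Xu_{n'}\er$, so that $\{X(s)\}=e^{is\omega}\{X\}$ and
$\{\Phi\}=\el\tilde u_n,\phi\,\tilde u_{n'}\er$. From
$P\phi=(\phi+\frac g2\nabla)P$ we get the following identities on $\cS$:
\[
\phi S=S(\phi-\tfrac g2\nabla),\qquad
S(\phi+\tfrac g2\nabla)=\big(\phi+g\nabla+\tfrac g2(\nabla U)\big)S .
\]
Take matrix elements between $\tilde u_n$ and $u_{n'}$. The first identity,
and the same identity with $n$ and $n'$ exchanged, give
\begin{equation}\label{half}
e^{\pm\omega/2}\{\Phi\}=\{\phi\}\mp\tfrac g2\{\nabla\},
\end{equation}
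because $\phi$ is symmetric and $\nabla$ is antisymmetric. The second identity
then gives
$e^{-\omega}\{\Phi\}=\el\tilde u_n,(\phi+g\nabla+\frac g2(\nabla U))\tilde u_{n'}\er$.
Add to this the corresponding equation with $n$ and $n'$ exchanged. Since
$g\nabla U=(\kappa^2+2L')\phi-gm(\phi)$, the result is
\begin{equation}\label{full}
2\cosh\omega\,\{\Phi\}=(2+\kappa^2+2L')\{\Phi\}-g\{m(\Phi)\}.
\end{equation}

For $p\in\RR$ let $R(p)=(2\cosh p+2+\kappa^2+2L')^{-1}$. By~\eqref{full}, and
then~\eqref{half},
\begin{align*}
R(p)^{-1}\{\Phi\}-g\{m(\Phi)\}
&=4\cosh\tfrac{p-\omega}2\cosh\tfrac{p+\omega}2\,\{\Phi\}\\
&=\cosh\tfrac{p-\omega}2\,
\big(4\cosh\tfrac p2\,\{\phi\}-2g\sinh\tfrac p2\,\{\nabla\}\big).
\end{align*}
Multiply by $R(p)/\cosh\frac{p-\omega}2$ and take the inverse Fourier transform
in $p$, using
\[
\frac1{2\pi}\int_\RR\frac{e^{ips}}{\cosh\frac{p-\omega}2}\,dp
=\frac{e^{is\omega}}{\cosh\pi s}.
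\]
This yields the $(n,n')$ matrix element of~\eqref{eom}, where $\cG$, $\cG_1$
and $\cG_2$ are the inverse Fourier transforms of the integrable functions
$R(p)$, $4\cosh\frac p2\,R(p)$ and $-2g\sinh\frac p2\,R(p)$. Since $n$ and $n'$
are arbitrary,~\eqref{eom} holds on $\cD$, and so does its adjoint.

It remains to prove~\eqref{gnorm}. Let $\beta=4+\kappa^2\leq5$. Then
\[
R(p)=\int_0^\infty e^{-\beta\tau}\,\hat f_\tau(p)\,e^{-2\tau L'}\,d\tau,
\qquad\hat f_\tau(p)=e^{-4\tau\sinh^2(p/2)} .
\]
The matrix $e^{-2\tau L'}$ is stochastic. So the left side of~\eqref{gnorm} is
at most $\int_0^\infty e^{-\beta\tau}\|f_\tau\|_1\,d\tau$, where $f_\tau$ is
the inverse Fourier transform of $\hat f_\tau$. Carlson's inequality states
that $\|f\|_1^2\leq2\pi\|f\|_2\|sf\|_2=\|\hat f\|_2\|\hat f'\|_2$. (It is the
Cauchy--Schwarz inequality with weight $\theta+s^2/\theta$, optimized over
$\theta$.) Substituting $u=\sinh(p/2)$ and using
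$1\leq\sqrt{1+u^2}\leq1+u^2/2$, we find that
\begin{align*}
\|\hat f_\tau\|_2^2&=\int_\RR\frac{2e^{-8\tau u^2}}{\sqrt{1+u^2}}\,du
\leq\sqrt{\frac\pi{2\tau}},\\
\|\hat f_\tau'\|_2^2&=32\tau^2\int_\RR u^2\sqrt{1+u^2}\,e^{-8\tau u^2}du
\leq\sqrt{\frac{\pi\tau}2}\Big(1+\frac3{32\tau}\Big).
\end{align*}
Hence $\|f_\tau\|_1^2\leq\sqrt{\pi/2}\,\big(1+\sqrt{3/(32\tau)}\big)$. By the
Cauchy--Schwarz inequality for the measure $\beta e^{-\beta\tau}d\tau$,
\[
\Big(\beta\int_0^\infty e^{-\beta\tau}\|f_\tau\|_1\,d\tau\Big)^2
\leq\sqrt{\frac\pi2}\Big(1+\sqrt{\frac{3\pi\beta}{32}}\Big)
\leq1.2534\times2.2136<\frac{25}9 .
\]
Since $5/(3\beta)=\alpha/\kappa^2$, this proves~\eqref{gnorm}.\qed

\subsection{Proof of Lemma~\ref{chain_lem}}\label{chain_ssec}

Adding a constant to each $X_r$, we may assume that $\nu=0$. We may also
assume that the $X_r$ are bounded. Indeed, we can compress all the operators
by the joint spectral projection of $X$ for a cube, which does not increase
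the right side, and then let the cube grow.

We use two standard inequalities for a bounded self-adjoint $Y$
(cf.~\cite[Chapter~5]{bhatia}):
\begin{equation}\label{pd}
\|[\tanh Y,b]\|\leq\|[Y,b]\|\leq\tfrac12\|e^Ybe^{-Y}-e^{-Y}be^Y\| .
\end{equation}
Both hold because $1/\cosh^2x$ and $x/\sinh x$ are characteristic functions of
probability measures, say $\pi_1$ and $\pi_2$. For the first, write
$\tanh Y=\int\theta^{-1}\sin(\theta Y)\,\pi_1(d\theta)$ and use~\eqref{duh}.
For the second, note that $[Y,b]$ is the $\pi_2$-average of
$e^{i\theta Y}\frac12(e^Ybe^{-Y}-e^{-Y}be^Y)e^{-i\theta Y}$.

Define vectors $\ell_r=(\ell_r^+,\ell_r^-)$, whose entries are positive
functions of $X$, by
\[
\ell_{-M}=(1,1),\qquad
\ell_{r,\theta}^\pm=e^{\pm\theta X_r}\ell_r^\pm\quad(0\leq\theta\leq1),\qquad
\ell_{r+1}=Q\ell_{r,1}.
\]
Write $\ell_r^\pm=\sqrt{p_r}\,e^{\pm h_r}$. Thus $h_t$ is the effective field
at time $t$ due to earlier times. If $\tilde h_t$ is the corresponding field
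due to later times, then $m_t=\tanh(h_t+X_t+\tilde h_t)$. By~\eqref{pd} and
time reversal, it suffices to show that
\begin{equation}\label{goal}
\tfrac12\|e^{h_t}be^{-h_t}-e^{-h_t}be^{h_t}\|
\leq\frac{e^{\eta\eps}}{1-e^{-(2\delta-\eta)\eps}}\,
\max_{r<t}e^{-\eta\eps(t-r)}\|[X_r,b]\| .
\end{equation}

Consider the Wronskian $\ell^+b\ell^--\ell^-b\ell^+$. It vanishes for
$\ell=\ell_{-M}$, and it is unchanged when $\ell$ is replaced by $Q\ell$,
because $\det Q=1$. Along $\ell=\ell_{r,\theta}$ its derivative in $\theta$ is
$\sum_\pm\ell^\pm_{r,\theta}[X_r,b]\ell^\mp_{r,\theta}$. Summing over $r$ and
multiplying on both sides by $p_t^{-1/2}$, we get
\[
e^{h_t}be^{-h_t}-e^{-h_t}be^{h_t}
=\sum_{r<t}\sum_\pm\int_0^1
\frac{\ell^\pm_{r,\theta}}{\sqrt{p_t}}\,[X_r,b]\,
\frac{\ell^\mp_{r,\theta}}{\sqrt{p_t}}\,d\theta .
\]
For self-adjoint $F_i$ and $G_i$, the Cauchy--Schwarz inequality gives
\[
\Big\|\sum_iF_iY_iG_i\Big\|\leq
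\Big\|\sum_iF_i^2\Big\|^{1/2}\Big\|\sum_iG_i^2\Big\|^{1/2}\sup_i\|Y_i\|,
\]
and likewise for integrals. We apply this after moving a factor
$e^{\eta\eps(t-r)/2}$ from $[X_r,b]$ to each of its two neighbours. Let
\[
n_{r,\theta}=\tfrac12\big((\ell^+_{r,\theta})^2+(\ell^-_{r,\theta})^2\big),
\qquad W_r=\frac1{p_t}\int_0^1n_{r,\theta}\,d\theta .
\]
Then~\eqref{goal} follows from the scalar inequality
\begin{equation}\label{scalar}
\sum_{j\geq1}e^{\eta\eps j}W_{t-j}
\leq\sum_{j\geq1}e^{\eta\eps j}e^{-2\delta\eps(j-1)},
\end{equation}
provided that it holds for all real values of $X$. (Here $W_r=0$ for $r<-M$.)

To prove~\eqref{scalar}, we compute from $\ell_{r+1}=Q\ell_{r,1}$ that
\begin{align*}
p_{r+1}&=\cosh(2\eps\delta)\,p_r+\sinh(2\eps\delta)\,n_{r,1},\\
n_{r+1,0}&=\sinh(2\eps\delta)\,p_r+\cosh(2\eps\delta)\,n_{r,1}.
\end{align*}
It follows that $p_{r+1}-p_r=\tanh(\eps\delta)(n_{r,1}+n_{r+1,0})$. Since
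$n_{r,1}\geq p_r$, it also follows that $p_{r+1}\geq e^{2\eps\delta}p_r$. The
function $n_{r,\theta}$ is convex in $\theta$, and $n_{-M,0}=p_{-M}=1$. Hence,
for $j\geq1$ with $t-j\geq-M$,
\[
\sum_{r\leq t-j}W_r\leq\frac1{2p_t}\sum_{r\leq t-j}(n_{r,0}+n_{r,1})
\leq\frac{p_{t-j+1}}{2p_t\tanh\eps\delta}
\leq\frac{e^{-2\delta\eps(j-1)}}{1-e^{-2\delta\eps}} .
\]
Thus every tail sum of $(W_{t-j})_{j\geq1}$ is at most the corresponding tail
sum of $(e^{-2\delta\eps(j-1)})_{j\geq1}$. As $e^{\eta\eps j}$ is positive and
increasing, summation by parts gives~\eqref{scalar}.\qed

\section{The dynamical exponent}\label{z_sec}

This section contains the proofs of Theorems~\ref{gap_thm} and~\ref{z_thm}.
We assume that $\lambda\leq2.8\,\delta$ and $|\nu|\leq\delta$, so that
$v\geq2\delta/(15\pi)$. From now on $C$ denotes a constant which depends only
on $d$, $\kappa$ and $\delta$, and which may change from line to line. The
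variable $t$ now denotes continuous time.

\subsection{Infinite-volume ground states}

Since $J$ has an exponential moment, the Lieb--Robinson
bound~\cite[Theorem~1]{ns} gives, uniformly in $\Lambda$ and for $x\neq0$,
\begin{equation}\label{lrb}
\|[e^{isH_\Lambda}\sz_xe^{-isH_\Lambda},\sz_0]\|
\leq C|s|\,e^{C|s|-\|x\|_\infty/C}.
\end{equation}
It also implies that the time evolution of a local observable converges in
norm as $N_n\to\infty$ and $(\lambda_n,\nu_n)\to(\lambda,\nu)$;
see~\cite[Section~3]{nsy}. Real-time correlation functions therefore converge
along the sequence that defines a limit ground state. So do imaginary-time
correlation functions, because
$e^{-tH}=\int e^{isH}\,t\,ds/(\pi(t^2+s^2))$ for $H\geq0$. In view
of~\eqref{fk}, the latter are limits of correlations under $\mu$. By a diagonal
argument, a limit of (symmetric) limit ground states is again one, and its
correlation functions are the limits of theirs.

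By the spectral theorem,
\[
c(x,t)=\int e^{ik\cdot x-|t|E}\,\rho(dk,dE)
\]
for a positive measure $\rho$ of mass at most $1$. It is the weak limit of its
finite-volume counterparts. Hence, by Theorem~\ref{spec_thm},
\begin{equation}\label{cone}
\rho\text{ is supported on }\{(k,E):E\geq v\|k\|_\infty\}.
\end{equation}
Note also that $|c(x,t)|\leq c(0,t)$, and that $c(0,t)$ decreases in $|t|$.

The next lemma is of a standard kind. The argument for its second part goes
back to Lebowitz~\cite{leb} and Simon~\cite{simon}.

\begin{lemma}\label{basic_lem}
In every limit ground state:
\begin{enumerate}
\item $c(x,t)\geq0$, and $c(x,t)\leq c(re_1,0)$ whenever
$\|x\|_\infty\geq r\geq1$;
\item $\Delta=-\lim_{t\to\infty}t^{-1}\log c(0,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Nonnegativity follows from the FKG inequality~\cite{fkg} for $\mu$. Next, let
$i,i'\in I$ and $1\leq j<2N$. Given $\phi$, spins in different layers are
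independent, with means $m_i$. So by~\eqref{site} the covariance of the spin
$i$ in layer $0$ and the spin $i'$ in layer $j$ equals
\[
\tr\big(\bar m_iT^j\bar m_{i'}T^{2N-j}\big)/\tr\,T^{2N},
\]
where $\bar m_i$ is $m_i(\Phi)$ minus the mean of the spin. This is a positive
semidefinite form in $(\bar m_i,\bar m_{i'})$. For $i=i'$ it is convex in $j$
and symmetric under $j\mapsto2N-j$, and hence nonincreasing for $j\leq N$. The
Cauchy--Schwarz inequality now gives, in the limit,
$c((j,y),t)\leq c(je_1,0)\leq c(re_1,0)$ for $j\geq r$. The first part follows
by lattice symmetry.

For the second part, let $\Delta'$ denote the right side. Clearly
$\Delta'\geq\Delta$ and $c(0,t)\leq e^{-\Delta't}$. Consider the vectors
$\psi=A_1e^{-t_1H}A_2\cdots e^{-t_{n-1}H}A_n\Omega$, where the $A_i$ are real
functions of finitely many $\sz_x$. Their closed span is invariant under
$e^{-tH}$, hence under $e^{isH}$, and under each $\sz_x$. It is therefore
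invariant under the time derivative of $\sz_x$, which is a nonzero multiple of
$\sigma^{(2)}_x$. So it is the whole GNS space.

Now $\el\psi,e^{-tH}\psi\er-\el\Omega,\psi\er^2$ is a limit of covariances
under $\mu$. These involve two functions $F$ and $G$ of boundedly many spins,
at time distance at least $t$. Let $F_+$ be a multiple of the sum of the spins
in $F$, so large that $F_+\pm F$ are increasing, and define $G_+$ similarly.
The FKG inequality gives $\mathrm{Cov}(F,G)\leq\mathrm{Cov}(F_+,G_+)$. In the
limit the right side is at most a $\psi$-dependent multiple of $c(0,t)$. Hence
$H\geq\Delta'$ on $\Omega^\perp$.
\end{proof}

\subsection{Comparison of time and space}

We divide the comparison into two propositions. The first rests on
Theorem~\ref{spec_thm}, and corresponds to $z\leq1$.

\begin{proposition}\label{up_prop}
In every limit ground state:
\begin{enumerate}
\item $\Delta\geq\frac v{48}(\xi^{-1}\wedge1)$;
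\item for all integers $r,n\geq1$ and all $t\geq nr/v$,
\[
c(0,t)\leq2\sqrt n\,\big(c(re_1,0)+e^{-2n}\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For the first part we may assume that $\xi<\infty$. Let
$0<2y<\xi^{-1}\wedge1$, and put
\[
\hat c_t(k)=\sum_{j\in\ZZ}c(je_1,t)e^{-ijk}.
\]
By Lemma~\ref{basic_lem}, this function is analytic for
$|\mathrm{Im}\,k|\leq2y$, and bounded there by a number $K$ which does not
depend on $t$. For real $k$, the measure $\hat c_t(k)\,dk/2\pi$ is the
$k_1$-marginal of $e^{-tE}\rho$. So~\eqref{cone} gives
$0\leq\hat c_t(k)\leq Ke^{-v|k|t}$ for $k\in[-\pi,\pi]$.

The function $\log|\hat c_t|$ is subharmonic and bounded above in the strip
$0<\mathrm{Im}\,k<2y$. Seen from $iy$, harmonic measure on the real axis has
density $1/(4y\cosh(\pi k/2y))$. Using only the set $y\leq|k|\leq2y$, we get
\[
\log\hat c_t(iy)\leq\log K-\frac{vty}{2\cosh\pi}\leq\log K-\frac{vty}{24}.
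\]
Since $c\geq0$ we have $c(0,t)\leq\hat c_t(iy)$. Thus $\Delta\geq vy/24$ by
Lemma~\ref{basic_lem}, which proves the first part.

For the second part we take a finite difference of order $2n$.
By~\eqref{cone},
\begin{align*}
\sum_{|j|\leq n}(-1)^j\binom{2n}{n+j}c(jre_1,t)
&=\int\Big(2\sin\frac{rk_1}2\Big)^{2n}e^{-tE}\rho(dk,dE)\\
&\leq\sup_{E\geq0}\Big(\frac{rE}v\Big)^{2n}e^{-tE}
=\Big(\frac{2nr}{evt}\Big)^{2n}\leq4^ne^{-2n}.
\end{align*}
By Lemma~\ref{basic_lem}, the terms with $j\neq0$ contribute at most
$4^nc(re_1,0)$ in absolute value. It remains to recall that
$\binom{2n}n\geq4^n/(2\sqrt n)$.
\end{proof}

The second proposition corresponds to $z\geq1$. Its first part is the
exponential clustering theorem~\cite{hastings,hk,ns}. We repeat the Gaussian
filter argument of those works, since it also gives the second part.

\begin{proposition}\label{low_prop}
In every limit ground state:
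\begin{enumerate}
\item $\xi^{-1}\geq(\Delta\wedge1)/C$;
\item $c(re_1,0)\leq Cc(0,t)+Ce^{-r/(Ct)}$ for $1\leq t\leq r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho_r(dE)$ be the $E$-marginal of $\cos(rk_1)\rho$, so that
$|\rho_r|\leq\rho_0$. By reflection symmetry, $\rho_r$ has total mass
$c(re_1,0)$, and the expectation of the commutator in~\eqref{lrb} at $x=re_1$
is $-2i\int\sin(sE)\rho_r(dE)$. For $\theta>0$ and $E\geq0$,
\[
\mathrm{erf}(\theta E)=\frac2\pi\int_0^\infty\frac{\sin sE}s\,e^{-s^2/4\theta^2}ds,
\qquad0\leq1-\mathrm{erf}(\theta E)\leq e^{-\theta^2E^2}.
\]
Integrate against $\rho_r$. Use~\eqref{lrb} for $s$ up to a small multiple of
$r$, and $|\sin|\leq1$ for larger $s$. For $\theta\leq r$ this gives
\[
c(re_1,0)\leq\int e^{-\theta^2E^2}\rho_0(dE)+Ce^{-r/C}+Ce^{-r^2/(C\theta^2)}.
\]
For the first part we may assume that $\Delta>0$, and we take
$\theta^2=r/(\Delta\wedge1)$ with $r$ large. For the second we take $\theta=t$
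and use $e^{-t^2E^2}\leq e^{1/4}e^{-tE}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap_thm}]
Combine the first parts of Propositions~\ref{up_prop} and~\ref{low_prop}.
\end{proof}

\subsection{The critical point}

From now on $d\geq2$ and all states are symmetric, so that $c$ is the full
two-point function and $\rho$ has mass $1$. We need two facts about the phase
transition, both obtained by known methods.

We define $\lc$ by a finite-size criterion, following~\cite{dct}. For an
integer $R\geq1$ let $K_R=\{x\in\ZZ^d:\|x\|_\infty\leq2R\}$. Let $c_R(x,t)$ be
the correlation between $(0,0)$ and $(x,t)$ in the model on $K_R\times[-R,R]$,
with free boundary conditions and the couplings $J$ of $\ZZ^d$, in the limit
$\eps\to0$. Put
\[
\Psi_\lambda(R)=\sum_{x\in K_R}\Big(c_R(x,R)+c_R(x,-R)
+\lambda\sum_{y\notin K_R}J(x-y)\int_{-R}^Rc_R(x,t)\,dt\Big).
\]
This is defined for all $\lambda\geq0$. It is continuous in $\lambda$, since
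$c_R$ is a ratio of matrix elements in a finite system, and it is
nondecreasing by Griffiths' inequality. Let
\[
\lc=\sup\{\lambda:\Psi_\lambda(R)<1\text{ for some }R\}.
\]
Then $\lc>0$, because $\Psi_0(R)=2e^{-2\delta R}$.

\begin{lemma}\label{sl_lem}
If $\lambda<\lc$ then $\Delta>0$. If $\lambda\geq\lc$ then, for all large $R$,
\begin{equation}\label{poly}
\max\{c(0,R),c(Re_1,0)\}\geq R^{-d}/C .
\end{equation}
\end{lemma}

\begin{proof}
We use the Simon--Lieb inequality~\cite{lieb} in the form
of~\cite[Lemma~2.7]{dct}. In an Ising ferromagnet with couplings $K_{ij}$ and
no field, if $o\in B$ and $o'\notin B$, then
\[
\el\sigma_o\sigma_{o'}\er\leq\sum_{i\in B,\,j\notin B}
\tanh(K_{ij})\,\el\sigma_o\sigma_i\er_B\,\el\sigma_j\sigma_{o'}\er ,
\]
where $\el\cdot\er_B$ is the free measure on $B$. Apply this to the spins under
$\mu$, with $B$ the discretization of $K_R\times[-R,R]$. Bound $\tanh K_{ij}$ by
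$1$ for time-like bonds and by $\lambda\eps J(x-y)$ for space-like bonds. Let
$M\to\infty$, $\eps\to0$ and $N\to\infty$, using $c(x,t)\leq c(0,t)$ and
monotonicity in $t$ on each torus. We get
\[
c(0,t)\leq\Psi_\lambda(R)\,c(0,t-R),\qquad t>R .
\]
For $\lambda<\lc$ this gives exponential decay, so $\Delta>0$ by
Lemma~\ref{basic_lem}.

If $\lambda\geq\lc$ then $\Psi_\lambda(R)\geq1$ for all $R$, by continuity.
Griffiths' inequality gives $c_R\leq c$. In the last term of $\Psi_\lambda(R)$
we treat the cases $\|x\|_\infty\geq R$ and $\|x\|_\infty<R$ separately. Using
Lemma~\ref{basic_lem} and the exponential decay of $J$, we find that
\[
1\leq CR^d\,c(0,R)+CR^d\,c(Re_1,0)+CR^{d+1}e^{-R/C}.\qedhere
\]
\end{proof}

The second fact follows from the infrared bound, by the method
of~\cite{dls,kls}.

\begin{lemma}\label{ir_lem}
We have $\lc\leq2.6\,\delta$. Moreover, $c(0,t)\leq Ct^{1-d}$ for
$\lc/2\leq\lambda<\lc$ and $t\geq1$.
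\end{lemma}

\begin{proof}
Under $\mu$, the vectors $\phi_{x,\cdot}$ form a nearest-neighbour spin system
on an even torus. Let $\hat\phi(k)$ be the unitary Fourier transform, in $x$,
of $(2M+1)^{-1/2}\sum_t\phi_{x,t}$, and define $\hat\sigma(k)$ in the same way.
The infrared bound of Fr\"ohlich, Simon and Spencer~\cite{fss} states that, for
$k\neq0$,
\[
\mu|\hat\phi(k)|^2\leq\frac g{2\hat L(k)}
=\frac{\lambda\eps\hat J(k)}{1-\hat J(k)}.
\]
By~\eqref{cond} the left side equals
$\lambda\eps\hat J(k)+(\lambda\eps\hat J(k))^2\mu|\hat\sigma(k)|^2$. Hence
$\eps\,\mu|\hat\sigma(k)|^2\leq1/(\lambda(1-\hat J(k)))$.

Let $\rho_k$ be the excitation energy spectral measure of the vector obtained
by applying $|\Lambda|^{-1/2}\sum_xe^{ik\cdot x}\sz_x$ to the ground state of
$H_\Lambda$. Letting $M\to\infty$ and $\eps\to0$ gives the first of the bounds
\[
\int\frac2E\,\rho_k(dE)\leq\frac1{\lambda(1-\hat J(k))},\qquad
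\int2E\,\rho_k(dE)=4\delta\el\sx_0\er\leq4\delta .
\]
The second is the usual double commutator identity. By the Cauchy--Schwarz
inequality, $\rho_k$ has mass at most
$\big(\delta/(\lambda(1-\hat J(k)))\big)^{1/2}$. So in infinite volume, away
from $k=0$, the $k$-marginal of $\rho$ is at most
\begin{equation}\label{dens}
\sqrt{\frac\delta\lambda}\,\Big(1+\frac1{2\hat L(k)}\Big)^{1/2}
\frac{dk}{(2\pi)^d}.
\end{equation}

Let $\lambda<\min\{\lc,2.8\,\delta\}$. Then $\xi<\infty$, by
Lemma~\ref{sl_lem} and Theorem~\ref{gap_thm}. So $c(x,0)\to0$, and the marginal
has no atom at $k=0$. The measure~\eqref{dens} must therefore have mass at
least $1$. Let $Y=4-2\cos k_1-2\cos k_2\leq2\hat L(k)$, and let a bar denote the
average over $k$. Then $\overline{Y^{1/2}}\leq2$. Since
$Y\geq4(k_1^2+k_2^2)/\pi^2$, we also have
$\overline{Y^{-1/2}}\leq\log(1+\sqrt2)<0.882$. By the Cauchy--Schwarz
inequality,
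\[
\frac\lambda\delta\leq\Big(\overline{(1+1/Y)^{1/2}}\Big)^2
\leq\overline{Y^{-1/2}}\,\Big(\overline{Y^{1/2}}+\overline{Y^{-1/2}}\Big)
<0.882\times2.882<2.6 .
\]
This proves the first claim. For the second,~\eqref{cone} and~\eqref{dens} give
\[
c(0,t)\leq C\int_{[-\pi,\pi]^d}\frac{e^{-v\|k\|_\infty t}}{\|k\|_\infty}\,dk
\leq Ct^{1-d}.\qedhere
\]
\end{proof}

\subsection{Critical exponents}

We can now finish the proof that $z=1$.

\begin{proof}[Proof of Theorem~\ref{z_thm}]
By Lemmas~\ref{sl_lem} and~\ref{ir_lem}, $0<\lc\leq2.6\,\delta$, and
$\Delta>0$ for $\lambda<\lc$. If $\Delta>0$ then $c(0,R)$ and $c(Re_1,0)$ both
decay exponentially, by Theorem~\ref{gap_thm}. So~\eqref{poly} shows that
$\Delta=0$ for $\lc\leq\lambda\leq2.8\,\delta$.

Suppose that $\Delta\geq\Delta_0>0$ along a sequence of states with
$\lambda\uparrow\lc$. A limit point of this sequence is a symmetric limit
ground state at $\lc$ with $c(0,t)\leq e^{-\Delta_0t}$. By
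Lemma~\ref{basic_lem} it has a gap, which is impossible. Hence $\Delta\to0$ as
$\lambda\uparrow\lc$, and part~(1) follows from Theorem~\ref{gap_thm}.

For part~(2), note that the state is a symmetric limit ground state at $\lc$,
and that it inherits the bound $c(0,t)\leq Ct^{1-d}$ from Lemma~\ref{ir_lem}.
Let $R=\lceil C_0r\log r\rceil$, where $C_0$ is a large constant. We apply
Proposition~\ref{up_prop} with $n=\lceil(d+1)\log r\rceil$, and
Proposition~\ref{low_prop} with $(R,r)$ in place of $(r,t)$. For large $r$ this
gives
\begin{equation}\label{two}
\begin{split}
c(0,R)&\leq C\sqrt{\log r}\,\big(c(re_1,0)+r^{-2d-2}\big),\\
c(Re_1,0)&\leq C\big(c(0,r)+r^{-2d-2}\big).
\end{split}
\end{equation}
By monotonicity, $c(0,R)\leq c(0,r)$ and $c(Re_1,0)\leq c(re_1,0)$. Together
with~\eqref{poly} and~\eqref{two}, this yields
\[
R^{-d}\leq C\sqrt{\log r}\,
\big(\min\{c(re_1,0),c(0,r)\}+r^{-2d-2}\big).
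\]
So both $c(re_1,0)$ and $c(0,r)$ are at least $r^{-d-o(1)}$, and the terms
$r^{-2d-2}$ in~\eqref{two} can be absorbed. This proves the two displayed
inequalities of part~(2), and they remain true if $R$ is increased. Finally,
both functions are monotone and $\log R/\log r\to1$. The equality of the upper
and lower exponents follows, and with it the bound
$c(re_1,0)\leq r^{1-d+o(1)}$.
\end{proof}

\end{document}
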